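\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\tB}{\tilde B}
\newcommand{\Aq}{\mathcal A_q}
\newcommand{\Uq}{\mathcal U_q}
\newcommand{\cT}{\mathcal T}
\newcommand{\hT}{\widehat{\mathcal T}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Atomic bases of skew-symmetrizable quantum cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{quantum cluster algebra, valued quiver, atomic basis, theta function, positivity}

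\begin{abstract}
Let $(\Lambda,\tB)$ be a compatible pair with skew-symmetrizable principal part $B$. We prove that if the $g$-fan of $B$ is dense, then the quantum theta functions form a bar-invariant atomic basis of the quantum upper cluster algebra. Conversely, if $B$ has a reddening sequence, then an atomic basis containing the cluster variables exists only when the $g$-fan is dense. In particular, the quantum cluster algebra of a connected acyclic valued quiver has such a basis if and only if the quiver is of finite or affine type. In these types we describe the basis by quantum cluster monomials and Chebyshev polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Fomin and Zelevinsky \cite{FZ1} introduced cluster algebras as a combinatorial setting for canonical bases and total positivity, and Berenstein and Zelevinsky \cite{BZ} quantized them. A compatible pair $(\Lambda,\tB)$ determines a quantum cluster algebra $\Aq$ and a quantum upper cluster algebra $\Uq\supseteq\Aq$. The principal part $B$ of $\tB$ is skew-symmetrizable and corresponds to a valued quiver. When this quiver is acyclic, the two algebras coincide.

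An element is called positive if its Laurent expansion in every cluster has nonnegative coefficients, and a basis is called atomic if its nonnegative combinations are exactly the positive elements. For commutative cluster algebras, atomic bases were constructed by Sherman and Zelevinsky \cite{SZ} in the finite and affine types of rank two, by Cerulli Irelli \cite{CI} and Felikson and Tumarkin \cite{FT} in finite type, and by Dupont and Thomas \cite{DT} in type $\widetilde A$. Lee, Li and Zelevinsky \cite{LLZ} showed that there is none in the wild types of rank two. The theta functions of Gross, Hacking, Keel and Kontsevich \cite{GHKK} are atomic for a family of charts which is in general larger than the family of clusters \cite{Ma}. The difference disappears when the $g$-fan is dense \cite{MQ,Y2}, and Yurikusa \cite{Y2} has recently classified the matrices with this property.

In the quantum case, atomic bases were found for the Kronecker quiver in \cite{DX} and for type $A_2^{(2)}$ in \cite{BCDX}. Ding, Xu and Chen \cite{DXC} constructed one for the coefficient-free algebra of type $\widetilde A_{2n-1,1}$ with valuation $(2,\dots,2)$, and asked whether atomic bases exist in all finite and affine types. For equally valued quivers, Davison and Mandel \cite{DM} proved the positivity of quantum theta functions by Donaldson--Thomas theory. Mandel and Qin \cite{MQ} deduced that the quantum bracelets of an unpunctured surface are atomic, and their argument applies to any equally valued quiver with dense $g$-fan. For unequal valuations, quantum positivity of the scattering diagram can fail already in rank two \cite{N2}, as can that of the greedy basis \cite{LLRZ}. Laurent positivity of the quantum cluster variables has been obtained for orbifolds by Huang \cite{H} and in rank three by Tang \cite{T}.

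In this paper, we allow arbitrary valuations, coefficients and quantizations. We prove that $\Uq$ has a bar-invariant atomic basis, formed by the quantum theta functions, whenever the $g$-fan is dense (Theorem~\ref{thm:exist}). This covers all finite and affine types, all weighted orbifolds other than the closed ones with exactly one puncture, and all exceptional mutation-finite types other than $X_7$. We then prove a converse: if $B$ has a reddening sequence, then an atomic basis containing the cluster variables exists \emph{only} when the $g$-fan is dense (Theorem~\ref{thm:main}). For a connected acyclic valued quiver, such a basis therefore exists exactly in finite and affine type, and it has the Chebyshev form found in \cite{DXC} (Theorem~\ref{thm:affine}). The condition on cluster variables is automatic, up to powers of $q^{1/2}$, whenever they are positive. We do not treat matrices without a reddening sequence.

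The main step towards existence is the positivity of the quantum scattering diagram. We follow each wall back along the attractor flow of Kontsevich and Soibelman \cite{KS}, and reorder the quantum dilogarithms at each joint two at a time, in the manner of Nakanishi \cite{N1,N2}. Density forces every pair that occurs to be of finite or affine type, and for these pairs there are positive identities. The passage from positivity to atomicity follows \cite{Ma,MQ}. The converse does not use the quantum scattering diagram. It rests on the observation that all non-leading terms of a basis element are dominated, in all clusters at once, by one positive element of higher order.

Section 2 collects the facts we need on quantum cluster algebras and scattering diagrams. Section 3 proves the positivity of the quantum scattering diagram. In Section 4 we construct the atomic basis, prove the converse, and treat acyclic valued quivers. The rank two identities are given in the appendix.

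\section{Preliminaries}

\subsection{Quantum cluster algebras}
Let $v=q^{1/2}$ be an indeterminate, $R=\ZZ[v^{\pm1}]$ and $R_+=\ZZ_{\ge0}[v^{\pm1}]$. A \emph{compatible pair} consists of a skew-symmetric integer $m\times m$ matrix $\Lambda$ and an integer $m\times n$ matrix $\tB=(b_{ij})$ such that $\tB^{tr}\Lambda=(D\,|\,0)$, where $D=\operatorname{diag}(d_1,\dots,d_n)$ and $d_i>0$. Then $\tB$ has rank $n$. Its upper $n\times n$ block is denoted by $B$.

The quantum torus $\cT$ has the $R$-basis $\{X^a\mid a\in\ZZ^m\}$, with $X^aX^{a'}=v^{\Lambda(a,a')}X^{a+a'}$. The \emph{bar-involution} is the anti-automorphism which inverts $v$ and fixes each $X^a$. We write $[X^a]f$ for a coefficient of $f$, and $\supp f$ for the set of exponents occurring in $f$. We write $f\le f'$ if all coefficients of $f'-f$ lie in $R_+$.

Each sequence of mutations gives a seed $t$, with a matrix $(b^t_{ij})$, variables $X_{1;t},\dots,X_{m;t}$, and normalized Laurent monomials $X_t^a$ spanning a quantum torus $\cT_t$. For $k\le n$, the mutation $t'=\mu_k(t)$ replaces $X_{k;t}$ by
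\begin{equation}\label{eq:mut}
X_{k;t'}=X_t^{-e_k+\sum_i[b^t_{ik}]_+e_i}+X_t^{-e_k+\sum_i[-b^t_{ik}]_+e_i}.
\end{equation}
The \emph{cluster monomials} are the $X_t^a$ with $a_1,\dots,a_n\ge0$; thus frozen variables are inverted. They generate the $R$-algebra $\Aq$, and we put $\Uq=\bigcap_t\cT_t$. By \cite[Sections 5 and 7]{BZ}, we have $\Aq\subseteq\Uq$, with equality if $B$ is acyclic.

\begin{definition}
An element of $\Uq$ is positive if, for every seed $t$, it is an $R_+$-combination of the $X_t^a$. An $R$-basis of a subalgebra $A\subseteq\Uq$ is atomic if its $R_+$-span is the set of positive elements of $A$.
\end{definition}

The indecomposable positive elements are then the basis elements multiplied by powers of $v$. Hence there is at most one bar-invariant atomic basis.

Let $N^+=\ZZ^n_{\ge0}\setminus\{0\}$. The \emph{degree} $|\alpha|$ of $\alpha\in N^+$ is the sum of its entries. For $\alpha,\beta\in\QQ^n$ and $\xi\in\RR^m$ put
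\[
\langle\alpha,\xi\rangle=\Lambda(\tB\alpha,\xi)=\sum_{i\le n}d_i\alpha_i\xi_i,\qquad
\omega(\alpha,\beta)=\langle\alpha,\tB\beta\rangle .
\]
The form $\omega$ is skew-symmetric. For $\alpha\in N^+$ put $Y^\alpha=X^{\tB\alpha}$ and $d(\alpha)=\gcd_i(d_i\alpha_i)$, so that $\langle\alpha,\ZZ^m\rangle=d(\alpha)\ZZ$.

We recall the following from \cite{FZ4,NZ,GHKK}. The extended $g$-vectors $g_{1;t},\dots,g_{m;t}$ of a seed form a basis of $\ZZ^m$, and $g_{j;t}=e_j$ if $j>n$ or if $t$ is the initial seed $t_0$. Each $c$-vector $c_{k;t}$ has a sign $\epsilon$ such that $\epsilon c_{k;t}\in N^+$. For $t'=\mu_k(t)$ we have $g_{j;t'}=g_{j;t}$ if $j\ne k$, and
\begin{equation}\label{eq:cg}
\begin{gathered}
\langle c_{k;t},g_{j;t}\rangle=d_k\delta_{kj},\qquad \tB c_{k;t}=\sum_i b^t_{ik}g_{i;t},\\
g_{k;t'}=-g_{k;t}+\sum_i[-\epsilon b^t_{ik}]_+g_{i;t}.
\end{gathered}
\end{equation}
In particular $d(\epsilon c_{k;t})=d_k$. The \emph{$g$-cones}
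\[
C_t=\sum_{j\le n}\RR_{\ge0}\,g_{j;t}+\sum_{j>n}\RR\, e_j
\]
are the maximal cones of the \emph{$g$-fan}, which is \emph{dense} if their union is dense in $\RR^m$.

The matrix $B$ \emph{has a reddening sequence} if the negative orthant $\{\xi_1,\dots,\xi_n\le0\}$ is a $g$-cone. This holds as soon as the interior of that orthant meets a $g$-cone, and so it holds if the $g$-fan is dense. It also holds if $B$ is acyclic. It does not depend on the initial seed (cf.\ \cite{Mu}), since mutating the initial seed at $k$ transforms the $g$-fan by a map fixing the hyperplane $\xi_k=0$ pointwise, and every facet of a $g$-cone borders two $g$-cones.

\begin{theorem}[{\cite{Y1,Y2}}]\label{thm:Y}
Let $B$ be connected.
\begin{enumerate}
\item If $B$ is acyclic, then its $g$-fan is dense if and only if $B$ is of finite or affine type.
\item If $B$ is mutation-finite and is not a $2\times2$ matrix with $|b_{12}b_{21}|>4$, then its $g$-fan is dense, unless $B$ is of type $X_7$ or comes from a closed weighted orbifold with exactly one puncture. In these two cases the $g$-fan lies in a closed half-space.
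\end{enumerate}
\end{theorem}

\subsection{Quantum dilogarithms}
Let $\hT$ be the ring of series $\sum r_aX^a$, $r_a\in R$, supported in $F+\tB\ZZ_{\ge0}^n$ for some finite set $F$. An element is \emph{pointed at $p$} if it has the form $X^p+\sum_{\beta\in N^+}r_\beta X^{p+\tB\beta}$. For $r\ge1$ put
\[
E_r(y)=\exp\sum_{j\ge1}\frac{(-1)^{j-1}y^j}{j(v^{-rj}-v^{rj})}=\prod_{j\ge0}\bigl(1+v^{r(2j+1)}y\bigr).
\]
An \emph{elementary factor} with \emph{normal} $\alpha\in N^+$ is a series $E=E_r(v^sY^\alpha)$ with $s\in\ZZ$ and $r\mid d(\alpha)$. If $\langle\alpha,a\rangle=\eta h$ with $\eta=\pm1$ and $h\ge0$, then
\begin{equation}\label{eq:conj}
E^{-\eta}X^aE^{\eta}=X^a\prod_{j=1}^{h/r}\bigl(1+v^{s+\eta r(2j-1)}Y^\alpha\bigr).
\end{equation}
Thus conjugation by $E$ is an automorphism of $\hT$ which preserves pointedness. It does not change the coefficient of $X^p$ if $\langle\alpha,p\rangle=0$.

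Put $P_{t_0}=1$ and $P_{t'}=P_t\,E_{d_k}(Y^{\epsilon c_{k;t}})^\epsilon$ for $t'=\mu_k(t)$, and write $f_t=P_t^{-1}fP_t$. The next lemma is a form of the Fock--Goncharov decomposition of mutations \cite{FG}.

\begin{lemma}\label{lem:chart}
We have $(X_t^a)_t=X^{\sum_ja_jg_{j;t}}$. Consequently, an element $f\in\cT$ lies in $\cT_t$ if and only if $f_t\in\cT$, and then the coefficients of $f_t$ are the Laurent coefficients of $f$ in the seed $t$.
\end{lemma}

\begin{proof}
Assume the formula for $t$, and let $t'=\mu_k(t)$, $\alpha=\epsilon c_{k;t}$, $g=g_{k;t'}$ and $E=E_{d_k}(Y^\alpha)$. By \eqref{eq:mut} and \eqref{eq:cg}, we have $(X_{k;t'})_t=X^g+X^{g+\tB\alpha}$ and $\langle\alpha,g\rangle=-\epsilon d_k$. By \eqref{eq:conj}, this element is $E^\epsilon X^gE^{-\epsilon}$. The $X^{g_{j;t}}$ with $j\neq k$ commute with $E$. This proves the formula for the variables of $t'$, and hence for their normalized monomials. The second statement follows on multiplying $f$ by a cluster monomial of $t$.
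\end{proof}

In particular, a cluster monomial is pointed at its $g$-vector, and the constant term $[X^0]f_t$ does not depend on $t$.

\subsection{Scattering diagrams}
Let $\mathfrak g$ be the Lie algebra of series $\sum_{\alpha\in N^+}a_\alpha Y^\alpha/(v^{-1}-v)$, where the $a_\alpha\in\QQ(v)$ are regular at $v=1$. Put $G=\exp\mathfrak g$ and $G^\cl=\exp(\mathfrak g/(v-1)\mathfrak g)$. The elements involving only normals proportional to $\alpha$ form abelian subgroups $G_\alpha$ and $G^\cl_\alpha$. Let $[\alpha]\in G^\cl$ be the image of $E_1(Y^\alpha)$. The image of an elementary factor $E_r(v^sY^\alpha)$ is $[\alpha]^{1/r}$. We call it a \emph{classical} elementary factor; it acts by \eqref{eq:conj} at $v=1$.

Let $\cH_k$ be the arrangement of the hyperplanes $\alpha^\perp\subset\RR^m$ with $\alpha\in N^+$ and $|\alpha|\le k$. For $\xi\in\RR^m$ put $L_\xi=\{\beta\in\QQ^n\mid\langle\beta,\xi\rangle=0\}$, and call $\xi$ \emph{generic} if $L_\xi=0$. We state the existence of the scattering diagram in terms of its path-ordered products.

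\begin{theorem}[{\cite{KS}, \cite[Section 1.2]{GHKK}; see also \cite{N2}}]\label{thm:scat}
There is a unique family of elements $P(\xi)\in G$, indexed by the generic points, with the following properties modulo degree $>k$, for every $k$.
\begin{enumerate}
\item $P$ is constant on each chamber of $\cH_k$, and equals $1$ on the positive orthant.
\item Let $\zeta$ lie on exactly one hyperplane $\alpha^\perp$ of $\cH_k$, and let $\zeta_\pm$ be nearby generic points with $\pm\langle\alpha,\zeta_\pm\rangle>0$. Then the wall element $w(\zeta)=P(\zeta_+)^{-1}P(\zeta_-)$ lies in $G_\alpha$.
\item If moreover $\zeta$ is close enough to $\tB\alpha$, then $w(\zeta)=E_{d_i}(Y^{e_i})$ when $\alpha$ is proportional to some $e_i$, and $w(\zeta)=1$ otherwise.
\end{enumerate}
The same statement holds in $G^\cl$.
\end{theorem}

By uniqueness, the classical family $P^\cl$ is the image of $P$. The automorphism $g\mapsto\overline g^{\,-1}$ of $G$ preserves (1)--(3), so uniqueness also gives
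\begin{equation}\label{eq:bar}
\overline{P(\xi)}=P(\xi)^{-1},\qquad \overline{w(\zeta)}=w(\zeta)^{-1}.
\end{equation}

An element of $G^\cl_\alpha$ is uniquely a product $\prod[\beta]^{\kappa_\beta}$ over the $\beta\in N^+$ proportional to $\alpha$, with $\kappa_\beta\in\QQ$. We write $\kappa_\beta(\zeta)$ for the exponents of the classical wall element. The function $\kappa_\beta$ is defined and locally constant on the set of points of $\beta^\perp$ lying on no other hyperplane of $\cH_{|\beta|}$.

\begin{theorem}[{\cite[Theorems 1.13 and 2.13]{GHKK}, in the conventions of \cite{N1}}]\label{thm:cl}
All exponents $\kappa_\beta(\zeta)$ lie in $d(\beta)^{-1}\ZZ_{\ge0}$. For generic $\xi\in C_t$, the element $P^\cl(\xi)$ is the image of $P_t$.
\end{theorem}

Consider a product of factors whose normals lie in a plane on which $\omega\ne0$. It is \emph{ordered} (resp.\ \emph{anti-ordered}) if $\omega(\alpha,\beta)\ge0$ (resp.\ $\le0$) whenever a factor with normal $\alpha$ stands to the left of one with normal $\beta$. By induction on the degree, a group element involving only normals in this plane has a unique ordered factorization with one factor in each $G_\alpha$, $\alpha$ primitive.

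\begin{theorem}\label{thm:rank2}
Let $x=[\alpha]^{1/r}$ and $x'=[\beta]^{1/r'}$ be classical elementary factors with $\omega(\alpha,\beta)=-\ell<0$.
\begin{enumerate}
\item \textup{\cite{GHKK}} We have $xx'=x'Ux$, where $U$ is a convergent ordered product of classical elementary factors with normals $i\alpha+j\beta$, $i,j\ge1$.
\item \textup{\cite{GP}, \cite[Theorem 2.5]{GL}} Suppose that $\ell^2>4rr'$. There is a closed two-dimensional cone $I\subset\RR_{\ge0}\alpha+\RR_{\ge0}\beta$, with irrational boundary rays, such that the set $\Omega$ of normals of $U$ lying in $I$ meets every rational ray of $I$. Both $I$ and $\Omega$ are preserved by an automorphism $\sigma$ of $\ZZ\alpha+\ZZ\beta$ which preserves no rational ray. The other normals belong to the facets of the rank two $g$-cones, and these accumulate at both boundary rays of $I$.
\end{enumerate}
\end{theorem}

\section{Positivity of the quantum scattering diagram}

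In this section, we prove that every wall element is a product of elementary factors when the $g$-fan is dense. Theorem~\ref{thm:rank2}(1) has no quantum analogue in general, but it has one in finite and affine type. The proof is given in the appendix.

\begin{lemma}\label{lem:tame}
Let $x=E_r(v^sY^\alpha)$ and $x'=E_{r'}(v^{s'}Y^\beta)$ be elementary factors with $\omega(\alpha,\beta)=-\ell<0$ and $\ell^2\le4rr'$. Then $xx'=x'Ux$, where $U$ is a convergent ordered product of elementary factors with normals $i\alpha+j\beta$, $i,j\ge1$.
\end{lemma}

Fix a plane $L\subseteq\QQ^n$ with $\omega|_L\ne0$. A \emph{word} is a finite sequence of elementary factors, all quantum or all classical, with normals in $L$. We call these factors its letters. To \emph{sort a word up to degree $k$}, delete the letters of degree $>k$ and repeat the following step: choose adjacent letters $xx'$ which are not ordered, replace them by $x'Ux$, and delete the letters of degree $>k$. The step is always possible for classical words. For quantum words it is possible when $\ell^2\le4rr'$.

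Only finitely many steps can occur. Indeed, let $n_j$ be the number of pairs of letters, adjacent or not, which are not ordered and have total degree $j$. A step on a pair of total degree $j$ lowers $n_j$ by one and leaves $n_i$ unchanged for $i<j$, because the new letters have degree at least $j$. So $(n_2,\dots,n_{2k})$ decreases lexicographically.

For a word $W$, let $\kappa_\gamma(W)$ be the exponent of $[\gamma]$ in the ordered factorization of its product in $G^\cl$.

\begin{lemma}\label{lem:sub}
If $W'$ is a subword of $W$, then $\kappa_\gamma(W')\le\kappa_\gamma(W)$ for all $\gamma$.
\end{lemma}

\begin{proof}
We may assume that $W$ is classical. Mark the letters of $W'$, and sort $W$ up to degree $|\gamma|$. At each step, mark the letters of $U$ if and only if both $x$ and $x'$ are marked. Modulo degree $>|\gamma|$, the product of the marked letters never changes. At the end, the ordered factorization of $W'$ is therefore a subword of that of $W$.
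\end{proof}

A \emph{joint} is a point $\zeta$ such that $L=L_\zeta$ is a plane and $\omega|_L\ne0$. Then $\RR^m=L^\perp\oplus\tB L_\RR$. For $\beta\in L\cap N^+$, let $w_\beta^\pm$ and $\kappa^\pm_\beta(\zeta)$ be the wall element and the exponent at $\zeta\pm\varepsilon\tB\beta$, where $\varepsilon>0$ is small for the degree under consideration. In the plane $\zeta+\tB L_\RR$ there are two arcs around $\zeta$ from the side where all these $\beta$ are positive to the side where all are negative. Since $\langle\gamma,\zeta\pm\varepsilon\tB\beta\rangle=\pm\varepsilon\,\omega(\gamma,\beta)$, comparing the two arcs gives
\begin{equation}\label{eq:joint}
\prod_{\text{anti-ordered}}w^+_\beta=\prod_{\text{ordered}}w^-_\beta ,
\end{equation}
where $\beta$ runs through the primitive vectors of $L\cap N^+$.

We say that a word $W$ is \emph{present at $\zeta$} if it is anti-ordered and, for every $\beta$, the total exponent of $[\beta]$ among the classical images of its letters is at most $\kappa^+_\beta(\zeta)$. In this case Theorem~\ref{thm:cl} shows that, up to any given degree, the classical image of $W$ is a subword of a word representing the left side of \eqref{eq:joint}. Hence Lemma~\ref{lem:sub} gives
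\begin{equation}\label{eq:present}
\kappa^-_\gamma(\zeta)\ge\kappa_\gamma(W)\qquad\text{for all }\gamma\in L\cap N^+.
\end{equation}

\begin{lemma}\label{lem:flow}
Let $\gamma\in N^+$ and $L_\xi=\QQ\gamma$. Every point $\zeta$ of the line $\xi+\RR\tB\gamma$ either satisfies $L_\zeta=\QQ\gamma$ or is a joint. Moreover, $\kappa_\gamma(\xi-s\tB\gamma)$ is a nondecreasing function of $s$.
\end{lemma}

\begin{proof}
If $\beta\in L_\zeta$ and $\omega(\beta,\gamma)=0$, then $\beta\in L_\xi$. So the kernel of $\omega(\cdot,\gamma)$ on $L_\zeta$ is $\QQ\gamma$, which proves the first statement. The function can change only at finitely many joints $\zeta$. At each of them $\kappa_\gamma^-(\zeta)\ge\kappa^+_\gamma(\zeta)$, by \eqref{eq:present} applied to a word with product $[\gamma]^{\kappa^+_\gamma(\zeta)}$.
\end{proof}

\begin{lemma}\label{lem:nowild}
Assume that the $g$-fan is dense, and let $W$ be present at a joint $\zeta$. Then the rays $\RR_{>0}\gamma$ with $\kappa_\gamma(W)>0$ are not dense in any nonempty open cone of $(L_\zeta)_\RR$.
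\end{lemma}

\begin{proof}
Put $L=L_\zeta$, and suppose that these rays are dense in an open cone $K$. Since $W$ is finite, there is an open neighbourhood $V$ of $\zeta$ in $L^\perp$ such that $W$ is present at every $\zeta'\in V$ with $L_{\zeta'}=L$. Such points are dense in $V$.

Let $\kappa_\gamma(W)>0$. All but countably many points $\xi$ of the line $\zeta'+\RR\tB\gamma$ satisfy $L_\xi=\QQ\gamma$. By \eqref{eq:present} and Lemma~\ref{lem:flow}, we get $\kappa_\gamma(\zeta'-s\tB\gamma)>0$ for all but finitely many $s>0$. Thus nontrivial classical walls are dense in the open subset $V-\tB K$ of $\RR^m$. By Theorem~\ref{thm:cl}, this set meets the interior of no $g$-cone, a contradiction.
\end{proof}

\begin{theorem}\label{thm:pos}
Assume that the $g$-fan is dense. Then, modulo degree $>k$ for any $k$, every wall element on $\alpha^\perp$ is a finite product of elementary factors with normals proportional to $\alpha$. Moreover, $P(\xi)=P_t$ for generic $\xi\in C_t$.
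\end{theorem}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. By local constancy, it suffices to treat $w(\xi)$ with $L_\xi=\QQ\alpha$ and $\alpha$ primitive. By Theorem~\ref{thm:scat}(3), the statement holds at $\xi+s\tB\alpha$ for $s\gg0$. As $s$ decreases, the wall element modulo degree $>k$ changes only at finitely many points, and these are joints by Lemma~\ref{lem:flow}. So it suffices to show that, at a joint $\zeta$, the statement for $w^+_\alpha$ implies the statement for $w_\alpha^-$.

Write $w^+_\alpha\equiv W_\alpha$ modulo degree $>k$, where $W_\alpha$ is a word with letters of degree $\le k$. For the other primitive $\beta\in L_\zeta\cap N^+$, the induction hypothesis gives $w^+_\beta\equiv W_\beta z_\beta$, where $W_\beta$ is a word in $G_\beta$ with letters of degree $<k$, and $z_\beta\in G_\beta$ is concentrated in degree $k$. The $z_\beta$ are central modulo degree $>k$. Let $W$ be the anti-ordered concatenation of all the $W_\beta$. For each $\gamma$, the total exponent of $[\gamma]$ among its letters is either $\kappa_\gamma^+(\zeta)$ or $0$. Hence $W$ is present at $\zeta$.

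Now sort $W$ up to degree $k$. Each step replaces a pair by an equal product and then deletes letters. By Lemma~\ref{lem:sub}, applied after truncation at degree $\max(k,|\gamma|)$, every word $W'$ that we reach satisfies $\kappa_\gamma(W')\le\kappa_\gamma(W)$ for all $\gamma$, of any degree. Suppose that $W'$ contains adjacent letters $xx'$ which are not ordered and have $\ell^2>4rr'$. Then
\[
\kappa_\gamma(W)\ge\kappa_\gamma(W')\ge\kappa_\gamma(xx')\qquad\text{for all }\gamma,
\]
and Theorem~\ref{thm:rank2}(2) contradicts Lemma~\ref{lem:nowild}. So Lemma~\ref{lem:tame} applies at every step, and we arrive at an ordered quantum word. By \eqref{eq:joint} and the uniqueness of ordered factorizations, $w^-_\alpha$ is congruent to the product of its letters with normals proportional to $\alpha$. This proves the first statement.

In such a product, $\kappa_\beta$ is the sum of the numbers $1/r$ over the factors $E_r(v^sY^\beta)$. By Theorem~\ref{thm:cl}, the wall elements in the interior of $C_t$ are therefore trivial. On the facet between $C_t$ and $C_{\mu_j(t)}$, all factors have normal $\beta=\epsilon c_{j;t}$, and $\sum1/r=1/d_j$. Since each $r$ divides $d(\beta)=d_j$, there is a single factor $E_{d_j}(v^sY^\beta)$. By \eqref{eq:bar} we have $s=0$. The second statement follows.
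\end{proof}

\section{Bases of quantum cluster algebras}

\subsection{The bar-invariant atomic basis}
The following construction applies in two settings: the quantum setting with dense $g$-fan, and the classical setting $v=1$ with arbitrary $B$, where $R$ and $R_+$ become $\ZZ$ and $\ZZ_{\ge0}$. In both, wall elements are products of elementary factors. For generic $\xi$ and $f\in\hT$ we write $f_\xi=P(\xi)^{-1}fP(\xi)$, using the action of $G^\cl$ in the classical setting. Thus $f_\xi=f_t$ for $\xi\in C_t$.

Fix $f\in\hT$ and $p\in\ZZ^m$. For large $k$, the coefficient $[X^p]f_\xi$ depends only on the chamber of $\cH_k$ containing $\xi$. It does not change across hyperplanes through $p$. So it takes a single value $\lambda_p(f)$ on all chambers whose closure contains $p$ (cf.\ \cite[Section 6]{GHKK}).

The difference $\lambda_p(f)-[X^p]f$ is a fixed $R$-linear combination of the $[X^{p-\tB\beta}]f$ with $\beta\in N^+$. Hence there is a unique $\vartheta_p\in\hT$, pointed at $p$, with $\lambda_a(\vartheta_p)=\delta_{ap}$ for all $a$. Every $f\in\hT$ has the convergent expansion
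\begin{equation}\label{eq:expand}
f=\sum_p\lambda_p(f)\,\vartheta_p,\qquad p\in\supp f+\tB\ZZ^n_{\ge0}.
\end{equation}

For generic $\xi$, the ray $\xi+\RR_{>0}\,p$ meets the hyperplanes of $\cH_k$ one at a time. Let us travel along it from infinity to $\xi$. We cross a hyperplane $\beta^\perp$ starting from the side on which $\langle\beta,\cdot\rangle$ has the sign of $\langle\beta,p\rangle$. So \eqref{eq:conj} gives
\begin{equation}\label{eq:ray}
[X^p]f_\xi=\lambda_p(f)+\sum_{\zeta,\beta}u_{\zeta,\beta}\,[X^{p-\tB\beta}]f_{\zeta'},\qquad u_{\zeta,\beta}\in R_+ .
\end{equation}
Here $\zeta$ runs through the crossing points, $\zeta'$ is a generic point reached just before $\zeta$, and $\beta\in N^+$ is normal to the hyperplane through $\zeta$. Also $u_{\zeta,\beta}\ne0$ if $\kappa_\beta(\zeta)>0$.

Iterating \eqref{eq:ray} expresses $(\vartheta_p)_\xi$ as the usual sum over broken lines. So the $\vartheta_p$ are the theta functions of \cite{GHKK} in the classical setting, and the quantum theta functions, defined as in \cite{DM}, in the quantum setting. The latter specialize to the former at $v=1$.

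\begin{lemma}\label{lem:theta}
In both settings, $(\vartheta_p)_\xi\ge0$ for all $p$ and all generic $\xi$. If $p\in C_t$, then $\vartheta_p$ is the cluster monomial with $g$-vector $p$. In the quantum setting, every $\vartheta_p$ is bar-invariant.
\end{lemma}

\begin{proof}
By \eqref{eq:ray} and induction on $|\beta|$, the coefficient of $X^{p+\tB\beta}$ in $(\vartheta_p)_\xi$ lies in $R_+$ for all generic $\xi$. At $v=1$, the second statement is \cite[Theorem 4.9]{GHKK}. In the quantum setting, $(\vartheta_p)_t-X^p$ thus has coefficients in $R_+$ and vanishes at $v=1$. So it is zero, and Lemma~\ref{lem:chart} applies. Finally, \eqref{eq:bar} gives $\lambda_p(\overline f)=\overline{\lambda_p(f)}$, which implies bar-invariance.
\end{proof}

\begin{proposition}\label{prop:basis}
If the $g$-fan is dense, then $\cB=\{\vartheta_p\mid p\in\ZZ^m\}$ is an $R$-basis of $\Uq$.
\end{proposition}

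\begin{proof}
The positive and negative orthants are $g$-cones. So for every $p$ there is a product $f$ of two cluster monomials and a power of $v$ which is pointed at $p$. By Lemma~\ref{lem:theta}, all $\lambda_a(f)$ lie in $R_+$, and $\lambda_p(f)=1$. Then \eqref{eq:expand} gives $0\le(\vartheta_p)_t\le f_t$ for every $t$. Hence $\vartheta_p\in\Uq$ by Lemma~\ref{lem:chart}.

The $\vartheta_p$ are linearly independent. It remains to show that \eqref{eq:expand} is finite for $f\in\Uq$. Choose a linear form $\phi$ on $\RR^m$ which is injective on $\ZZ^m$ and positive on all $\tB e_i$. For $0\neq f\in\cT$ put $\hgt f=\max\phi(\supp f)$. This function is additive on products.

Let $\phi_t$ be the linear form with $\phi_t(g_{j;t})=\hgt X_{j;t}$ for all $j$. Then $\phi_t\ge\phi$ on $C_t$. The pair $(-\Lambda,-\tB)$ has the same cluster variables as $(\Lambda,\tB)$, with $v$ replaced by $v^{-1}$. So the exponents at which the heights of $X_{1;t},\dots,X_{m;t}$ are attained are the $g$-vectors for $-\tB$, and they form a basis of $\ZZ^m$. Therefore $\phi_t$ is injective on $\ZZ^m$. Multiplying $f$ by a cluster monomial to clear denominators, we obtain
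\begin{equation}\label{eq:height}
\hgt f=\max\phi_t(\supp f_t)\qquad\text{for }0\ne f\in\Uq .
\end{equation}
In particular $\phi_t(\pm e_j)\le\hgt\vartheta_{\pm e_j}$, so the forms $\phi_t$ are bounded uniformly in $t$.

Suppose that $\lambda_p(f)\ne0$. By density there are generic points $\xi_i\in C_{t_i}$ converging to $p$. For large $i$ we have $p\in\supp f_{t_i}$, so \eqref{eq:height} gives
\[
\phi(\xi_i)\le\phi_{t_i}(\xi_i)\le\hgt f+\phi_{t_i}(\xi_i-p).
\]
In the limit, $\phi(p)\le\hgt f$. Only finitely many points of $\supp f+\tB\ZZ^n_{\ge0}$ satisfy this inequality.
\end{proof}

\begin{theorem}\label{thm:exist}
Let $(\Lambda,\tB)$ be a compatible pair with dense $g$-fan. Then $\cB$ is the bar-invariant atomic basis of $\Uq$. It contains all cluster monomials, and its structure constants lie in $R_+$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:theta} and Proposition~\ref{prop:basis}, $\cB$ is a basis of bar-invariant positive elements which contains the cluster monomials. Let $f$ be positive. Every chamber of $\cH_k$ meets the interior of a $g$-cone. So $\lambda_p(f)=[X^p]f_t$ for some $t$, and this coefficient lies in $R_+$. Thus $\cB$ is atomic. Products of positive elements are positive, which gives the last statement.
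\end{proof}

\subsection{The converse}
We no longer assume that the $g$-fan is dense. The first lemma concerns the classical setting. It produces two elements whose coefficients at a given monomial cannot be minimized in the same cluster.

\begin{lemma}\label{lem:two}
Assume that $|b_{12}b_{21}|>4$. There exist $p\in\ZZ^m$, products $f_1,f_2$ of cluster monomials, and seeds $s_1,s_2$ such that, at $v=1$,
\[
[X^p](f_1+f_2)_t>[X^p](f_1)_{s_1}+[X^p](f_2)_{s_2}\qquad\text{for every seed }t.
\]
\end{lemma}

\begin{proof}
Let $L=\QQ e_1+\QQ e_2$, and define the linear map $\pi\colon\RR^m\to L_\RR$ by $\xi+\tB\pi(\xi)\in L^\perp$. The normals outside $L$ span an ideal of the Lie algebra. By uniqueness in Theorem~\ref{thm:scat}, the diagram modulo this ideal is the rank two diagram obtained by freezing $3,\dots,n$. Apply Theorem~\ref{thm:rank2} to $[e_1]^{1/d_1}$ and $[e_2]^{1/d_2}$, in the appropriate order. The walls with normals in $L$ are then $e_1^\perp$, $e_2^\perp$ and the sets $\pi^{-1}(\RR_{\ge0}\beta)$, where $\beta$ is a normal of $U$.

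Choose $\beta_1\in\Omega$ of least degree, and put $\beta_2=\sigma\beta_1$. These two vectors are not proportional, and for $i=1,2$ we have
\begin{equation}\label{eq:minimal}
\beta\in\Omega\ \text{ and }\ \beta_i-\beta\in I\quad\Longrightarrow\quad\beta=\beta_i .
\end{equation}
Choose a closed convex cone $I'$ in the positive quadrant of $L_\RR$ which contains $I\setminus\{0\}$ in its interior, and whose lattice points of degree $\le\max(|\beta_1|,|\beta_2|)$ all lie in $I$. Let $V$ be the interior of $\pi^{-1}(I')$. By mutating in the directions $1$ and $2$, we find seeds $t_1,t_2$ such that $\pi(C_{t_1})$ and $\pi(C_{t_2})$ lie in $I'$, on opposite sides of $I$.

Choose a lattice point $p$ in the interior of $C_{t_1}+C_{t_2}$ such that $\pi(p)$ lies strictly between the rays of $\beta_1$ and $\beta_2$. The lattice points of $C_{t_1}$ and $C_{t_2}$ generate a finitely generated monoid whose group is $\ZZ^m$. This monoid contains all lattice points of some translate of $C_{t_1}+C_{t_2}$. After replacing $p$ by a large multiple, we thus find products $f_i$ of cluster monomials of $t_1$ and $t_2$ which are pointed at $p-\tB\beta_i$.

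For generic $\xi\in V$ write $(f_i)_\xi=X^{p-\tB\beta_i}\sum_\gamma a_{i,\gamma}(\xi)Y^\gamma$. Each factor of $f_i$ is a monomial somewhere in the convex set $V$, and every wall in $V$ with normal in $L$ has its normal in $I'$. So if $\gamma\in L$ and $a_{i,\gamma}(\xi)\ne0$, then $\gamma\in I'$.

A factor with normal $\beta$ of a wall in $V$ can therefore change $a_{i,\beta_i}(\xi)=[X^p](f_i)_\xi$ only if $\beta_i=\gamma+j\beta$, with $j\ge1$ and $\beta,\gamma\in I'$. By the choice of $I'$, both $\beta$ and $\gamma$ then lie in $I$, and \eqref{eq:minimal} gives $\beta=\beta_i$. Hence $[X^p](f_i)_\xi=\lambda_p(f_i)$ on the whole side of $\beta_i^\perp$ in $V$ which contains $p$. That side contains the interior of $C_{s_i}$ for some $s_i\in\{t_1,t_2\}$, so
\[
[X^p](f_i)_{s_i}=\lambda_p(f_i).
\]

Now let $t$ be any seed and let $\xi\in C_t$ be generic. Nontrivial walls are dense in $\pi^{-1}(I)$, so $\pi(\xi)$ is not in the interior of $I$. The ray $\xi+\RR_{>0}\,p$ must then cross $\pi^{-1}(\RR_{>0}\beta_i)$ for $i=1$ or $i=2$. By Lemma~\ref{lem:theta}, all terms of \eqref{eq:ray} for $f_1$ and $f_2$ are nonnegative. For $f_i$, the term given by this crossing and by $\beta=\beta_i$ is positive, because $f_i$ is pointed at $p-\tB\beta_i$. This proves the strict inequality.
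\end{proof}

\begin{proposition}\label{prop:none}
Assume that $B$ has a reddening sequence and that $|b^t_{ij}b^t_{ji}|>4$ for some seed $t$ and some $i,j\le n$. Then no $R$-algebra $A$ with $\Aq\subseteq A\subseteq\Uq$ has an atomic basis containing the cluster variables.
\end{proposition}

\begin{proof}
After changing the initial seed, we may assume that $|b_{12}b_{21}|>4$. Take $p,s_1,s_2$ as in Lemma~\ref{lem:two}, and let $f_1,f_2$ be the corresponding products of quantum cluster monomials. Suppose that such a basis exists. Then all products of cluster monomials are positive.

Since both orthants are $g$-cones, there are positive elements $f^\pm\in A$ pointed at $\pm p$. Expand $f^+$ in the basis. Exactly one term contributes to $[X^p]f^+=1$. After rescaling one basis element by a power of $v$, this term is a basis element $b$. It is pointed at $p$, because $0\le b\le f^+$. Let $b^*(f)\in R$ denote the coefficient of $b$ in $f\in A$. If $f$ is positive, then so is $f-b^*(f)b$, and hence
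\begin{equation}\label{eq:bstar}
0\le b^*(f)\le[X^p]f_t\qquad\text{for every }t.
\end{equation}

We first dominate the non-leading terms of $b$. Put $h=b(f^-b-1)$. In every seed we have $(f^-b-1)_t\ge X^{-p}(b_t-X^p)\ge0$ and $b_t\ge X^p$. Therefore
\begin{equation}\label{eq:dom}
h_t\ge b_t-X^p\ge0\qquad\text{for every }t.
\end{equation}
So $h$ is positive. Its support lies in $p+\tB N^+$, and \eqref{eq:bstar} gives $b^*(h)=0$.

Next we dominate the leading term. The element $h'=f_1+f_2-b^*(f_1+f_2)\,b$ is positive, and $b^*(h')=0$. By \eqref{eq:bstar},
\[
[X^p]h'_t\ge[X^p](f_1+f_2)_t-[X^p](f_1)_{s_1}-[X^p](f_2)_{s_2}.
\]
By Lemma~\ref{lem:two}, the right side is positive at $v=1$. So $[X^p]h'_t$ is a nonzero element of $R_+$ for every $t$. On the other hand, $[X^p]h'_t\le[X^0](h'f^-)_t$, and this constant term does not depend on $t$. Hence there is an integer $J$ such that all the $[X^p]h'_t$ involve only powers $v^j$ with $|j|\le J$. For $\psi=\sum_{|j|\le J}v^j$ we get $\psi h'_t\ge X^p$ for every $t$.

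Together with \eqref{eq:dom}, this shows that $h+\psi h'-b$ is positive. But its coefficient at $b$ is $-1$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(\Lambda,\tB)$ be a compatible pair such that $B$ has a reddening sequence. The following are equivalent:
\begin{enumerate}
\item $\Uq$ has an atomic basis containing the cluster variables;
\item $|b^t_{ij}b^t_{ji}|\le4$ for all seeds $t$ and all $i,j\le n$;
\item the $g$-fan of $B$ is dense.
\end{enumerate}
In this case the bar-invariant atomic basis is the quantum theta basis $\cB$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:none} shows that (1) implies (2). Under (2), every connected component of $B$ is mutation-finite and is not wild of rank two. Its $g$-fan contains two opposite orthants, so it lies in no half-space. Theorem~\ref{thm:Y}(2) then gives (3). The rest follows from Theorem~\ref{thm:exist}.
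\end{proof}

\begin{remark}
A positive cluster variable is indecomposable, being a monomial in its own cluster. So it belongs to every atomic basis, up to a power of $v$. The words ``containing the cluster variables'' may therefore be omitted from Proposition~\ref{prop:none} and Theorem~\ref{thm:main} whenever quantum Laurent positivity holds, for instance for equally valued quivers \cite{Da}. We have not excluded atomic bases for a pair which violates Laurent positivity.
\end{remark}

\subsection{Acyclic valued quivers}
Let $B$ be acyclic of affine type, and let $\delta\in N^+$ be the minimal positive imaginary root of its Cartan matrix. Let $\nu\in\ZZ^m$ have first $n$ coordinates $-\frac12B\delta$ and all other coordinates zero. Put
\[
X_\delta=\vartheta_\nu,\qquad Z=X^{2\nu+\tB\delta}.
\]
Then $Z$ is a monomial in the frozen variables. The closure of the complement of the $g$-fan is a cone in $\delta^\perp$, called the imaginary wall. We call a cluster monomial $x$ \emph{regular} if its $g$-vector $g(x)$ lies in this cone. The homogeneous Chebyshev polynomials of the first kind are given by
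\[
F_1(y,z)=y,\qquad F_2(y,z)=y^2-2z,\qquad F_{k+1}=yF_k-zF_{k-1}\quad(k\ge2).
\]
We use the following classical result of Reading and Stella.

\begin{theorem}[{\cite{RS}}]\label{thm:RS}
The lattice points outside the $g$-fan are the vectors $k\nu+g(x)$, with $k\ge1$ and $x$ regular, and $k$ and $x$ are uniquely determined. At $v=1$ we have $\vartheta_{k\nu+g(x)}=\vartheta_{k\nu}\,x$ and $\vartheta_{k\nu}=F_k(\vartheta_\nu,Z)$.
\end{theorem}

\begin{theorem}\label{thm:affine}
Let $(\Lambda,\tB)$ be a compatible pair with $B$ connected and acyclic. Then $\Aq$ has an atomic basis containing the cluster variables if and only if $B$ is of finite or affine type. In finite type, the bar-invariant atomic basis consists of the cluster monomials. In affine type, it is
\[
\{\text{cluster monomials}\}\ \sqcup\ \bigl\{v^{-k\Lambda(\nu,g(x))}F_k(X_\delta,Z)\,x\ \big|\ k\ge1,\ x\text{ regular}\bigr\}.
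\]
\end{theorem}

\begin{proof}
We have $\Aq=\Uq$, so the first statement follows from Theorems~\ref{thm:Y}(1) and \ref{thm:main}. In finite type the $g$-fan is complete, and Lemma~\ref{lem:theta} applies.

Let $B$ be affine. The structure constants of $\cB$ lie in $R_+$ and specialize to the classical ones. So a structure constant vanishes if its classical value does. Comparing leading terms, we get $\vartheta_{k\nu}\,x=v^{k\Lambda(\nu,g(x))}\vartheta_{k\nu+g(x)}$.

Put $T_k=\vartheta_{k\nu}$ for $k\ge0$. The monomial $Z$ commutes with every $Y^\beta$. It also commutes with $X^\nu$, since $\langle\delta,\nu\rangle=-\frac12\omega(\delta,\delta)=0$. So $Z$ commutes with every $T_k$, and the argument above shows that each $Z^jT_k$ is a theta function. By Theorem~\ref{thm:RS},
\[
T_1T_k=T_{k+1}+u_kZT_{k-1}\qquad(k\ge1),
\]
where $u_k\in R_+$, $u_1(1)=2$, and $u_k(1)=1$ for $k\ge2$. Thus the $T_k$ are polynomials in $T_1$ and $Z$, and they commute. Applying the bar-involution gives $\overline{u_k}=u_k$, so $u_k=1$ for $k\ge2$. It follows that
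\[
T_2^2=T_1(T_1T_2)-u_1ZT_2=T_4+(2-u_1)ZT_2+u_1Z^2 .
\]
Hence $2-u_1\in R_+$, which forces $u_1=2$. Therefore $T_k=F_k(X_\delta,Z)$.
\end{proof}

\begin{remark}
For the compatible pair of type $\widetilde A_{2n-1,1}$ in \cite{DXC} there are no frozen variables, so $Z=1$. By uniqueness of the bar-invariant atomic basis, Theorem~\ref{thm:affine} recovers the basis constructed there.
\end{remark}

\appendix
\section{Quantum dilogarithm identities of rank two}

In this appendix, we prove Lemma~\ref{lem:tame}. The substitution $Y^{i\alpha+j\beta}\mapsto v^{is+js'}Y^{i\alpha+j\beta}$ reduces it to the case $s=s'=0$. The anti-automorphism $Y^{i\alpha+j\beta}\mapsto Y^{j\alpha+i\beta}$ fixing $v$ reduces it to the case $r\le r'$. Write
\[
(i,j)^s_\rho=E_{\rho r}(v^{rs}Y^{i\alpha+j\beta}),\qquad (i,j)_\rho=(i,j)_\rho^0,
\]
and put
\[
K_r(y)=E_r(-v^{-r}y)^{-1}E_r(-v^ry)^{-1}=\prod_{j\ge0}E_{2^jr}\bigl((v^{-r}y)^{2^j}\bigr)E_{2^jr}\bigl((v^{r}y)^{2^j}\bigr).
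\]
Since $r$ and $r'$ divide $\ell$, there are five cases. In the table, an arrow shows the direction in which $j$ increases.
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|l}
(\ell/r,\ell/r')&U\\ \hline
(1,1)&(1,1)_1\\
(2,1)&(1,1)_1\,(2,1)_2\\
(3,1)&(1,1)_1\,(3,2)_3\,(2,1)_1\,(3,1)_3\\
(2,2)&\prod^{\rightarrow}_{j\ge1}(j,j+1)_1\cdot K_r(Y^{\alpha+\beta})\cdot\prod^{\leftarrow}_{j\ge1}(j+1,j)_1\\
(4,1)&\prod^{\rightarrow}_{j\ge0}(2j+1,j+1)_1(4j+4,2j+3)_4\cdot(2,1)_2\,K_{2r}(Y^{2\alpha+\beta})\\
&\qquad\cdot\prod^{\leftarrow}_{j\ge0}(2j+3,j+1)_1(4j+4,2j+1)_4
\end{array}
\]
The first row is the pentagon identity, and the next two are its consequences of types $B_2$ and $G_2$ \cite[Section 3.2]{N2}. The fourth row is the wall-crossing identity of the Kronecker quiver \cite{DGS}.

The last case is also treated in \cite{N2}; we derive it from the other rows. The product formula for $E_r$ gives $(i,j)_\rho=(i,j)_{2\rho}^{-\rho}\,(i,j)_{2\rho}^{\rho}$. Splitting $(1,0)_1$ in this way and applying the second row twice, we get
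\[
(1,0)_1(0,1)_4=(0,1)_4\,(1,1)_2^{-1}(2,1)_4^{-2}\cdot(1,0)_2^{-1}(1,1)_2^{1}\cdot(2,1)_4^{2}\,(1,0)_2^{1},
\]
where all superscripts denote shifts. By the fourth row, the middle pair equals
\[
\textstyle\prod^{\rightarrow}_{j\ge0}(2j+1,j+1)_2^{1}\cdot K_{2r}(Y^{2\alpha+\beta})\cdot\prod^{\leftarrow}_{j\ge0}(2j+1,j)_2^{-1}.
\]
Move $(2,1)_4^{-2}$ and $(2,1)_4^{2}$ to the centre by the second row and its mirror image:
\begin{align*}
(2,1)_4^{-2}(2j+1,j+1)_2^{1}&=(2j+1,j+1)_2^{1}\,(4j+4,2j+3)_4\\
&\qquad\cdot(2j+3,j+2)_2^{-1}\,(2,1)_4^{-2},\\
(2j+1,j)_2^{-1}(2,1)_4^{2}&=(2,1)_4^{2}\,(2j+3,j+1)_2^{1}\\
&\qquad\cdot(4j+4,2j+1)_4\,(2j+1,j)_2^{-1}.
\end{align*}
Recombining the pairs of factors with opposite shifts gives the last row.

Every factor in the table has the form $E_{r''}(v^sY^{i\alpha+j\beta})$ with $r''\mid\gcd(ir,jr')$. Since $\gcd(ir,jr')$ divides $d(i\alpha+j\beta)$, all these factors are elementary. This proves Lemma~\ref{lem:tame}. \qed

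\end{document}
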